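\documentclass[12pt,a4paper]{amsart}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def \N {\mathbb N}
\def \Z {\mathbb Z}
\def \M {\mathcal M}
\def \ep {\epsilon}

\begin{document}

\title[A short proof of the Huang--Shao--Ye theorem]{A short proof of the Huang--Shao--Ye theorem on topological disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B05; Secondary: 37B10, 37B20}


\begin{abstract}
In this paper we give a short and self-contained proof of the theorem of Huang, Shao and Ye which characterizes the transitive systems disjoint from all minimal systems. The known proof rests on a construction of a minimal subshift in infinitely many stages. We replace it by one rule: on each maximal dyadic interval missing a given set, the sequence repeats its own beginning. The syndetic return times are then read off from a finite open cover.

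The method also covers systems which are not transitive. As an application we recover the interpolation theorem for minimal systems.
\end{abstract}

\maketitle

\section{Introduction}

Furstenberg \cite{Fur67} proposed {\em disjointness} as a dynamical counterpart of coprimality. Its topological version is still under active study; see \cite{GTWZ,XY,HSXY,GL26,LY} for recent work.

Throughout, a {\em topological dynamical system} (t.d.s.) $(X,T)$ consists of a compact metric space $(X,d)$ and a continuous surjection $T:X\to X$. A {\em joining} of $(X,T)$ and $(Y,S)$ is a closed set $J\subset X\times Y$ which satisfies $(T\times S)J\subset J$ and projects onto both $X$ and $Y$. If $X\times Y$ is the only joining, the two systems are {\em disjoint}, written $X\perp Y$. We write $X\perp\M$ when this holds for every minimal system $(Y,S)$. Furstenberg raised the following question.

\medskip
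\noindent{\bf Problem} \cite[Problem G]{Fur67}: {\em Which systems satisfy $X\perp\M$?}
\medskip

Huang and Ye \cite{HY05} proved that a transitive system with $X\perp\M$ is weakly mixing and has dense minimal points. In the other direction, weak mixing together with dense distal points implies $X\perp\M$ \cite{DSY,O10}. Oprocha \cite{O19} found a more general sufficient condition in terms of the sets
$$N_{T\times S}((x,y),U\times V)=\{n\in\Z_+: T^nx\in U,\ S^ny\in V\}.$$
Huang, Shao and Ye then showed that his condition is necessary, even with one countable set serving all minimal systems.

\begin{thm}[{\cite[Theorem 1.1]{HSY}}]\label{main}
A transitive t.d.s. $(X,T)$ satisfies $X\perp\M$ if and only if it is weakly mixing and has a countable dense subset $D$ with the following property: whenever $(Y,S)$ is minimal, $V$ is an open neighbourhood of a point $y\in Y$, and $U\subset X$ is nonempty and open, the set $N_{T\times S}((x,y),U\times V)$ is syndetic for some $x\in D\cap U$. Moreover, $D$ can then be chosen to consist of minimal points.
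\end{thm}

The proof in \cite{HSY} has three ingredients. The first is the theorem of Huang and Ye just quoted. The second is a proof by contradiction of the syndetic property, in which a joining is assembled from limit orbits, one for each point of $D\cap U$. The third, used for sufficiency, is the theorem of Akin and Kolyada \cite{AK} on proximal cells.

Most of the difficulty lies in the first ingredient. To show that minimal points are dense, one must produce a nonzero minimal $0$--$1$ sequence which vanishes on a prescribed set that is not piecewise syndetic. Such sequences were obtained by Glasner and Weiss \cite{GW} and by Huang and Ye \cite[Theorem 2.4]{HY05}. Refinements and versions for groups appear in \cite{DSY,GTWZ,XY,KLMPR,GL24,LY}. The constructions known to us proceed in infinitely many stages, and must ensure at each stage that the patterns from all earlier stages still recur with bounded gaps. The later characterization of $X\perp\M$ by Huang, Shao, Xu and Ye \cite{HSXY} also takes the density of minimal points from \cite{HY05}.

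\medskip

In this paper we prove Theorem \ref{main}, including all three ingredients, from Baire's theorem and the three textbook facts listed in Section 2. There are two simplifications.
\begin{enumerate}
\item The minimal sequence is defined by the single recursion \eqref{rule}, with no stages and no parameters to choose. Its minimality follows from the fact that two dyadic intervals which meet are nested (Lemma \ref{dyadic}).
\item The syndetic property is obtained directly from a finite subcover of $Y$. This gives more: the same point $x$ works for every $y\in Y$.
\end{enumerate}

\begin{rem}
The statements of our four lemmas are known. For two symbols, Lemma \ref{dyadic} is due to Glasner and Weiss \cite{GW}. Copying initial words into gaps is the idea behind the construction in \cite{HY05}, and maximal dyadic intervals are familiar from the Whitney decomposition. We have not seen the two combined as in \eqref{rule}.

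Steps 1 and 2 in the proof of Theorem \ref{equiv} reprove \cite[Theorem 2.6]{HY05}, and the strategy of testing a transitive point against minimal systems comes from that paper. The function interpolated in Step 1 is used in the same way in \cite[Section 1.1]{GL26}. For the finite cover in Step 3, compare \cite[Proposition 9.1]{BF}. Lemma \ref{prox} is a form of the Akin--Kolyada theorem, which we derive from Furstenberg's intersection argument \cite{Fur67}. The deduction of sufficiency from it is that of \cite{DSY,O19,HSY}.
\end{rem}

Section 2 fixes the notation. Theorem \ref{main} is proved in Subsections 3.1 and 3.2. The remaining parts are not needed for that proof: Subsection 3.3 treats systems which are not transitive, and Section 4 contains two applications.

\section{Preliminary}

We write $\Z_+=\{0,1,2,\ldots\}$ and $\N=\{1,2,\ldots\}$. All intervals are intervals of $\Z_+$, and the length of an interval is its cardinality.

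\subsection{Some families of sets}\
\medskip

A subset of $\Z_+$ is {\em syndetic} if it meets all intervals of some fixed length, and {\em thick} if it contains intervals of every length. Thus a syndetic set meets every thick set.

Following \cite{GW}, we call $E\subset\Z_+$ {\em small} if for each $\ell\in\N$ there is $L\in\N$ such that every interval of length $L$ contains $\ell$ consecutive integers outside $E$. In the usual terminology, $\Z_+\setminus E$ is thickly syndetic, or equivalently $E$ is not piecewise syndetic.

\subsection{Topological dynamical systems}\
\medskip

For a t.d.s. $(X,T)$, a point $x\in X$ and sets $U,V\subset X$, put
$$N_T(x,U)=\{n\in\Z_+:T^nx\in U\},\qquad N_T(U,V)=\{n\in\Z_+:U\cap T^{-n}V\ne\emptyset\}.$$
The system is {\em transitive} if $N_T(U,V)$ is infinite for all nonempty open $U$ and $V$. It is {\em weakly mixing} if $(X\times X,T\times T)$ is transitive, and {\em minimal} if every orbit $\{T^nx:n\in\Z_+\}$ is dense.

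A point is {\em transitive} if its orbit is dense, and {\em minimal} if its orbit closure is a minimal system. Clearly $T$ maps minimal points to minimal points. We use the following basic facts (see \cite[Chapter 1]{Fur81}).
\begin{enumerate}
\item[(F1)] In a transitive system the transitive points are dense.
\item[(F2)] Every orbit closure contains a minimal point.
\item[(F3)] A point $x$ is minimal exactly when $N_T(x,G)$ is syndetic for every neighbourhood $G$ of $x$.
\end{enumerate}

Two points $x,z$ are {\em proximal} if $\inf_n d(T^nx,T^nz)=0$. In that case the set $\{n:d(T^nx,T^nz)<\ep\}$ is thick for every $\ep>0$, by uniform continuity of $T$. The open ball of radius $\ep$ about $x$ is denoted by $B_\ep(x)$.

\subsection{Uniformly recurrent sequences}\
\medskip

A sequence $\omega=(\omega(n))_{n\in\Z_+}$ is {\em uniformly recurrent} if each of its initial words occurs in $\omega$ at a syndetic set of positions. If such a sequence takes values in a compact metric space $K$, then by (F3) it is a minimal point of the shift $\sigma$ on $K^{\Z_+}$, where $(\sigma\omega)(n)=\omega(n+1)$.

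\section{Main results}

\subsection{Basic lemmas}\
\medskip

The first lemma is the key to the proof.

\begin{lem}\label{dyadic}
Let $E\subset\Z_+$ be small, with $0\in E$. Then every function $f$ on $E$ extends to a uniformly recurrent sequence $\omega$ with the same set of values.
\end{lem}

\begin{proof}
A {\em dyadic interval} is an interval $[j2^k,(j+1)2^k)$ with $j,k\in\Z_+$. Two dyadic intervals which meet are nested. Call a maximal dyadic interval disjoint from $E$ a {\em block}. All sufficiently long dyadic intervals through a given point contain $0\in E$. Hence every dyadic interval disjoint from $E$ lies in a block, the blocks partition $\Z_+\setminus E$, and $\min B>0$ for each block $B$. So we may define $\omega$ recursively by
\begin{equation}\label{rule}
\omega(n)=\begin{cases} f(n) & \text{if } n\in E,\\ \omega(n-\min B) & \text{if $n$ lies in the block $B$.}\end{cases}
\end{equation}

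Let $w$ be the initial word of $\omega$ of length $2^k$. Choose $m$ such that every interval of length $2^m$ contains $2^{k+1}$ consecutive integers outside $E$. Every such interval then contains a dyadic interval of length $2^k$ disjoint from $E$, and so meets a block of length at least $2^k$.

It suffices to show that $w$ occurs in $\omega|_I$ for every dyadic interval $I$ of length $2^m$. If not, take the leftmost $I$ for which this fails, and a block $B$ of length at least $2^k$ which meets $I$. There are two cases.
\begin{itemize}
\item If $B\subset I$, then $w$ occurs in $\omega|_I$, because $\omega|_B$ begins with $w$.
\item If $I\subset B$, then $2^m$ divides $\min B$. So $I-\min B$ is a dyadic interval of length $2^m$ to the left of $I$, and by \eqref{rule} it carries the same word as $I$.
\end{itemize}
Both cases contradict the choice of $I$.
\end{proof}

For example, if $E\cap[0,16)=\{0,1,11\}$ and $f$ takes the values $a,b,c$ at these points, then, with the blocks underlined,
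$$\omega=a\ b\ \underline{ab}\ \underline{abab}\ \underline{ab}\ \underline{a}\ c\ \underline{abab}\ \cdots.$$

\begin{lem}\label{small}
Let $(X,T)$ be a t.d.s. and $U\subset X$. If $\overline U$ contains no minimal point, then $N_T(x,U)$ is small for every $x\in X$, and $L=L(\ell)$ can be taken independent of $x$.
\end{lem}

\begin{proof}
Fix $\ell$. The open set $W=\bigcap_{i=0}^{\ell-1}T^{-i}(X\setminus\overline U)$ contains all minimal points, so every orbit enters it by (F2). By compactness, $X=\bigcup_{n=0}^{r}T^{-n}W$ for some $r$. Thus for each $a\in\Z_+$ there is $n\le r$ with $T^{a+n}x\in W$, and then $[a+n,a+n+\ell)$ misses $N_T(x,U)$. Take $L=r+\ell$.
\end{proof}

\begin{lem}\label{orbit}
Suppose that $X\perp Y$, where $(Y,S)$ is minimal, and let $z$ be a transitive point of $(X,T)$. Then $N_{T\times S}((z,y),U\times V)$ is infinite for all $y\in Y$ and all nonempty open sets $U\subset X$ and $V\subset Y$.
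\end{lem}

\begin{proof}
For each $k$, the orbit closure of $(T^kz,S^ky)$ projects onto $T^kX=X$ and onto $Y$. It is therefore a joining, and so equals $X\times Y$.
\end{proof}

\begin{lem}\label{prox}
If $(X,T)$ is weakly mixing and $D\subset X$ is countable, then some $z\in X$ is proximal to every point of $D$.
\end{lem}

\begin{proof}
Given nonempty open sets $U_1,U_2,V_1,V_2$, weak mixing provides an integer $k\in N_T(U_1,U_2)\cap N_T(V_1,V_2)$, and then
$$\emptyset\ne N_T(U_1\cap T^{-k}U_2,\,V_1\cap T^{-k}V_2)\subset N_T(U_1,V_1)\cap N_T(U_2,V_2).$$
By induction, finitely many sets $N_T(U_i,V_i)$, with $U_i,V_i$ nonempty and open, always have a common element.

Let $x\in X$ and $\ep>0$. Cover $X$ by nonempty open sets $V_1,\ldots,V_r$ of diameter less than $\ep$. For any nonempty open $U$ there is $n$ such that $T^nU$ meets every $V_i$, including one which contains $T^nx$. Hence the open set
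$$P(x,\ep)=\{z\in X: d(T^nz,T^nx)<\ep\text{ for some }n\in\Z_+\}$$
meets $U$, and so is dense. By Baire's theorem we can take $z\in\bigcap_{x\in D}\bigcap_{j\in\N}P(x,1/j)$.
\end{proof}

\subsection{Main results}\
\medskip

We prove Theorem \ref{main} in a slightly stronger form. Statement (2) below is Oprocha's condition.

\begin{thm}\label{equiv}
For a transitive t.d.s. $(X,T)$ the following are equivalent.
\begin{enumerate}
\item $X\perp\M$.

\item $(X,T)$ is weakly mixing, and for each minimal system $(Y,S)$ there is a countable set $D_Y\subset X$ with this property: if $V$ is an open neighbourhood of $y\in Y$ and $U\subset X$ is nonempty and open, then $N_{T\times S}((x,y),U\times V)$ is syndetic for some $x\in D_Y\cap U$.

\item $(X,T)$ is weakly mixing, its minimal points are dense, and every dense set $D$ of minimal points has this property: if $(Y,S)$ is minimal and $U\subset X$, $V\subset Y$ are nonempty and open, then there is $x\in D\cap U$ such that $N_{T\times S}((x,y),U\times V)$ is syndetic for all $y\in Y$.
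\end{enumerate}
\end{thm}

Every dense subset of $X$ contains a countable dense subset. Hence (3) implies the condition of Theorem \ref{main}, with $D$ consisting of minimal points. That condition, with or without minimality of the points of $D$, implies (2). This gives (3)$\Longrightarrow$(2), and shows that Theorem \ref{main} follows from Theorem \ref{equiv}.

\begin{proof}[Proof of Theorem \ref{equiv}]
(2)$\Longrightarrow$(1). Let $J$ be a joining of $(X,T)$ with a minimal system $(Y,S)$. By Lemma \ref{prox}, take $z$ proximal to every point of $D_Y$, and choose $y$ with $(z,y)\in J$.

Let $a\in X$ and $\ep>0$. For some $x\in D_Y$ the set $N_{T\times S}((x,y),B_\ep(a)\times B_\ep(y))$ is syndetic, so it meets the thick set $\{n:d(T^nx,T^nz)<\ep\}$. For $n$ in the intersection,
$$(T^nz,S^ny)\in J\cap\big(B_{2\ep}(a)\times B_\ep(y)\big).$$
As $J$ is closed and $a,\ep$ are arbitrary, $X\times\{y\}\subset J$. Since $T$ is onto, $X\times\{S^ny\}\subset J$ for all $n$. The orbit of $y$ is dense, so $J=X\times Y$.

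\medskip
(1)$\Longrightarrow$(3). We apply Lemma \ref{orbit} three times.

\medskip
\noindent{\em Step 1: the minimal points are dense.} Otherwise there is a nonempty open set $U$ whose closure contains no minimal point. Take a transitive point $z\in U$ by (F1). The set $E=N_T(z,U)$ contains $0$, and it is small by Lemma \ref{small}. Lemma \ref{dyadic} gives a uniformly recurrent $\omega\in\{0,1\}^{\Z_+}$ with $\omega(0)=1$ and $\omega=0$ on $E\setminus\{0\}$. Its orbit closure $(Y,\sigma)$ is minimal. For $V=\{y\in Y:y(0)=1\}$ we have
$$N_{T\times\sigma}((z,\omega),U\times V)=\{0\},$$
which contradicts Lemma \ref{orbit}.

\medskip
\noindent{\em Step 2: weak mixing.} Let $U_1,U_2,V_1,V_2\subset X$ be nonempty and open. By transitivity and Step 1, for some $k$ there is a minimal point $y\in V_1\cap T^{-k}V_2$. Its orbit closure $Y$ is a minimal system which meets $V_2$. Take a transitive point $z\in U_1$. By Lemma \ref{orbit}, the point $(z,y)\in U_1\times V_1$ visits $U_2\times(V_2\cap Y)$ infinitely often. So $N_{T\times T}(U_1\times V_1,U_2\times V_2)$ is infinite.

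\medskip
\noindent{\em Step 3: syndetic return times.} Let $D$, $(Y,S)$, $U$ and $V$ be as in (3), and take a transitive point $z\in U$. By Lemma \ref{orbit}, the open sets $S^{-n}V$ with $n\in N_T(z,U)$ cover $Y$. So there is a finite set $F$ such that
\begin{equation}\label{cover}
F\subset N_T(z,U)\quad\text{and}\quad Y=\bigcup_{n\in F}S^{-n}V.
\end{equation}
The open set $G=U\cap\bigcap_{n\in F}T^{-n}U$ contains $z$, so we can pick $x\in D\cap G$. By (F3), $N_T(x,G)$ is syndetic.

Now let $y\in Y$ and $m\in N_T(x,G)$. Then $T^{m+n}x\in U$ for every $n\in F$, and $S^{m+n}y\in V$ for some $n\in F$. Thus $N_{T\times S}((x,y),U\times V)$ meets $m+F$ for all $m$ in a syndetic set. As $F$ is finite, it is itself syndetic.
\end{proof}

\subsection{The general case}\
\medskip

Once $x$ is required to work for all $y\in Y$, neither transitivity nor weak mixing is needed in the statement. The next theorem contains \cite[Theorem 4.3]{HY05}, by which every system with $X\perp\M$ has dense minimal points.

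\begin{thm}\label{general}
A t.d.s. $(X,T)$ satisfies $X\perp\M$ if and only if it has a countable dense set $D$ of minimal points with this property: if $(Y,S)$ is minimal and $U\subset X$, $V\subset Y$ are nonempty and open, then there is $x\in D\cap U$ such that $N_{T\times S}((x,y),U\times V)$ is syndetic for all $y\in Y$.
\end{thm}

\begin{proof}
Assume that such a set $D$ exists, and let $x$ correspond to $Y,U,V$. A joining of $X$ and $Y$ contains $(x,y)$ for some $y$, so it meets $U\times V$. Hence it is dense, and equals $X\times Y$.

Conversely, assume that $X\perp\M$. We claim that for all $Y,U,V$ as in the statement, \eqref{cover} holds for some $z\in U$ and some finite $F$. The pairs whose orbits miss $U\times V$ form a proper closed invariant subset $J$ of $X\times Y$. If $J$ projected onto $X$, it would be a joining, since $Y$ is minimal. So some $z\in X$ lies outside the projection of $J$, and compactness gives \eqref{cover}. Since $S$ is onto, we may replace $z$ and $F$ by $T^{\min F}z\in U$ and $F-\min F$. This proves the claim. By the argument of Step 3, it remains only to show that the minimal points are dense.

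Suppose that $U$ is nonempty and open and that $\overline U$ contains no minimal point. Write the symbol $1$, followed by all the distinct words
$$1_U(x)\,1_U(Tx)\cdots 1_U(T^{k-1}x)\qquad(x\in X,\ k\in\N)$$
in order of nondecreasing length. The result is the indicator sequence of a set $E$ with $0\in E$. Given $\ell$, take $L$ from Lemma \ref{small}. Only finitely many of the words are shorter than $L$. So every sufficiently long interval contains $L$ consecutive letters of a single word, and hence $\ell$ consecutive zeros. Thus $E$ is small.

Construct $\omega$, $Y$ and $V$ from this set $E$ as in Step 1, and take $z$ and $F$ from the claim. By the definition of $E$ we have $a+F\subset E$ for some $a\ge1$. Then $\sigma^a\omega$ vanishes on $F$, so it lies outside $\bigcup_{n\in F}\sigma^{-n}V$. This contradicts \eqref{cover}.
\end{proof}

\section{Applications}

Lemma \ref{dyadic} also gives short proofs of two known results. The first is \cite[Theorem 2.4]{HY05}.

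\begin{cor}
Every thickly syndetic set $A\subset\Z_+$ contains $N_S(y,V)$ for some minimal system $(Y,S)$, some $y\in Y$ and some nonempty open $V\subset Y$.
\end{cor}

\begin{proof}
The set $E=\Z_+\setminus(A+1)$ is small and contains $0$. With $\omega$, $Y$ and $V$ constructed from $E$ as in Step 1, we have $N_\sigma(\sigma\omega,V)\subset A$.
\end{proof}

The second is due to Glasner and Weiss \cite{GW} for two-valued functions, and to Koutsogiannis, Le, Moreira, Pavlov and Richter \cite{KLMPR} in general. The latter authors also make the system totally minimal, which we do not claim here.

\begin{cor}
If $E\subset\Z_+$ is not piecewise syndetic and $f:E\to\mathbb C$ is bounded, then there are a minimal system $(Y,S)$, a point $y\in Y$ and $\phi\in C(Y)$ such that $\phi(S^ny)=f(n)$ for all $n\in E$.
\end{cor}

\begin{proof}
The set $E\cup\{0\}$ is small, so we may assume that $0\in E$. Lemma \ref{dyadic} extends $f$ to a uniformly recurrent sequence $y$ with values in a closed disc. Let $Y$ be its orbit closure under $S=\sigma$, and let $\phi$ be evaluation at $0$.
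\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} E. Akin and S. Kolyada, {\em Li--Yorke sensitivity}, Nonlinearity {\bf 16} (2003), 1421--1433.

\bibitem{BF} A. Bernshteyn and J. Frisch, {\em Flows with minimal subdynamics}, arXiv:2509.03139.

\bibitem{DSY} P. Dong, S. Shao and X. Ye, {\em Product recurrent properties, disjointness and weak disjointness}, Israel J. Math. {\bf 188} (2012), 463--507.

\bibitem{Fur67} H. Furstenberg, {\em Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory {\bf 1} (1967), 1--49.

\bibitem{Fur81} H. Furstenberg, {\em Recurrence in ergodic theory and combinatorial number theory}, Princeton University Press, 1981.

\bibitem{GTWZ} E. Glasner, T. Tsankov, B. Weiss and A. Zucker, {\em Bernoulli disjointness}, Duke Math. J. {\bf 170} (2021), 615--651.

\bibitem{GW} E. Glasner and B. Weiss, {\em Interpolation sets for subalgebras of $l^\infty(\Z)$}, Israel J. Math. {\bf 44} (1983), 345--360.

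\bibitem{GL24} D. Glasscock and A. N. Le, {\em Dynamically syndetic sets and the combinatorics of syndetic, idempotent filters}, arXiv:2408.12785.

\bibitem{GL26} D. Glasscock and A. N. Le, {\em On sets of pointwise recurrence and dynamically thick sets}, arXiv:2602.11426.

\bibitem{HSXY} W. Huang, S. Shao, H. Xu and X. Ye, {\em On systems disjoint from all minimal systems}, arXiv:2504.17504.

\bibitem{HSY} W. Huang, S. Shao and X. Ye, {\em An answer to Furstenberg's problem on topological disjointness}, Ergodic Theory Dynam. Systems {\bf 40} (2020), 2467--2481; arXiv:1807.10155.

\bibitem{HY05} W. Huang and X. Ye, {\em Dynamical systems disjoint from any minimal system}, Trans. Amer. Math. Soc. {\bf 357} (2005), 669--694.

\bibitem{KLMPR} A. Koutsogiannis, A. N. Le, J. Moreira, R. Pavlov and F. K. Richter, {\em Interpolation sets for dynamical systems}, arXiv:2401.15339.

\bibitem{LY} J. Li and Y. Yang, {\em Return time sets of minimal points for countable group actions}, arXiv:2610.30554.

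\bibitem{O10} P. Oprocha, {\em Weak mixing and product recurrence}, Ann. Inst. Fourier (Grenoble) {\bf 60} (2010), 1233--1257.

\bibitem{O19} P. Oprocha, {\em Double minimality, entropy and disjointness with all minimal systems}, Discrete Contin. Dyn. Syst. {\bf 39} (2019), 263--275.

\bibitem{XY} H. Xu and X. Ye, {\em Disjointness with all minimal systems under group actions}, preprint, 2022.

\end{thebibliography}

\end{document}
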